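\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{On the Mutual Information Variance of OFDM-Based Spatial Multiplexing: An Elementary Proof of the Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the formula of McKay, Smith, Suraweera and Collings for the variance of the mutual information of MIMO-OFDM systems in spatially-uncorrelated Rayleigh fading. The formula is obtained in its original form, for all antenna numbers, delay profiles and SNRs. The earlier derivations start from the joint eigenvalue density of two correlated Wishart matrices, which is usually obtained from an integral over two unitary groups or from a diffusion of eigenvalues. We replace this step by an induction on the degree of a polynomial. The only result taken from random matrix theory is the eigenvalue density of a single Wishart matrix.
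\end{abstract}

\section{Introduction}

The mutual information of a multiple-input multiple-output (MIMO) fading channel is a random variable, whose mean gives the ergodic rate and whose fluctuations govern outage. For flat Rayleigh fading, its moments follow from the eigenvalue density of one complex Wishart matrix (see, e.g., \cite{telatar,kang}). With orthogonal frequency-division multiplexing (OFDM), the mutual information is an average over subcarriers \cite{bolcskei}. The mean is then unchanged, but the variance involves every pair of subcarriers, and hence pairs of correlated Wishart matrices.

The exact variance was found by McKay, Smith, Suraweera and Collings \cite[Theorem 1]{mckay}. Their proof quotes the joint density of all eigenvalues of two correlated Wishart matrices from Smith and Garth \cite{smith}. It integrates out all but one eigenvalue of each matrix, and then integrates the resulting density against two logarithms. In closely related work, Wang and Abdi derived the same joint density \cite{wang1}, expanded it in Laguerre polynomials, and obtained a different series for the correlation of the mutual information \cite{wang2}.

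In both approaches, the main difficulty lies in the two-matrix density. In \cite{wang1} it is deduced from the Berezin--Karpelevich integral over two unitary groups \cite{berezin,jackson}. Integrals of this type are commonly evaluated by character expansions, or by solving a heat equation for the radial part of the Laplacian (see \cite{zinn}); for the Hermitian analogue there are also proofs based on reproducing kernels \cite{miglioli}. Alternatively, the density follows from the theorem of K\"onig and O'Connell \cite{konig}, which uses stochastic calculus to identify the eigenvalue process with non-colliding squared Bessel processes.

In this paper, we prove the variance formula without any of these tools. We compare the correlation of two functions of the eigenvalues with an explicit integral. Both are symmetric bilinear forms, and on polynomials they have the same leading term. A three-line induction shows that this forces them to be equal. The determinants of \cite{mckay} then follow directly, with no marginal densities and no orthogonal polynomials.

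The idea behind the induction comes from the theory of Lancaster distributions: a reversible kernel which preserves polynomial degrees is diagonalized by orthogonal polynomials, and its eigenvalues are its leading coefficients \cite{diaconis,letac}. Polynomial eigenfunctions for the associated multivariate and matrix processes are also well known \cite{baker,notarnicola}. Our comparison integral is built from Kibble's bivariate gamma density \cite{kibble}, with Vandermonde factors as in \cite{konig}. Thus neither the variance formula nor the joint eigenvalue law is new. Our contribution is the derivation of that law from leading terms alone, which we have not seen elsewhere, and the resulting short proof of the formula.

Section II sets out the model. Section III states the variance formula and outlines the argument, and Section IV concludes. The complete proof is given in the appendices.

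Throughout, $(\cdot)^\dagger$ is the conjugate transpose, $E[\cdot]$ is expectation, $\delta_{ij}$ is the Kronecker delta, and $\jmath=\sqrt{-1}$. We write $\mathcal{CN}(0,1)$ for the standard circularly symmetric complex Gaussian law, $(a)_r=\Gamma(a+r)/\Gamma(a)$ for the Pochhammer symbol, and ${\rm E}_h(x)=\int_1^\infty y^{-h}e^{-xy}\dd y$ for the exponential integral. Integrals without limits are over $(0,\infty)$ in each variable.

\section{OFDM-Based Spatial Multiplexing Systems}

\subsection{Channel and Signal Model}

We use the model of \cite{mckay}, with $N_t$ transmit antennas, $N_r$ receive antennas and $N$ subcarriers. The channel taps $\bH[0],\ldots,\bH[L-1]$ are independent $N_r\times N_t$ matrices with independent $\mathcal{CN}(0,1)$ entries, and the delay profile satisfies $\sum_p\sigma_p^2=1$. Subcarrier $k$ sees additive Gaussian noise of unit variance and the channel matrix
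\begin{align}
\bH_k=\sum_{p=0}^{L-1}\sigma_p\bH[p]\,e^{-\jmath2\pi kp/N},\qquad k=0,\ldots,N-1 .
\end{align}
The entries of these matrices are jointly circular Gaussian with unit variance. Entries in different positions are independent, while entries of $\bH_k$ and $\bH_\ell$ in the same position have correlation $\rho_{k-\ell}$, where
\begin{align}
\rho_d=\sum_{p=0}^{L-1}\sigma_p^2\,e^{-\jmath2\pi dp/N}.
\end{align}

\subsection{Mutual Information}

With equal-power Gaussian inputs and signal-to-noise ratio (SNR) $\gamma>0$, the mutual information in b/s/Hz is
\begin{align}\label{eq:MI}
\mathcal{I}_{\rm ofdm}=\frac1N\sum_{k=0}^{N-1}\mathcal{I}_k,\qquad
\mathcal{I}_k=\log_2\det\Bigl(\mathbf{I}_{N_r}+\frac{\gamma}{N_t}\bH_k\bH_k^\dagger\Bigr).
\end{align}
We set $m=\min(N_r,N_t)$, $n=\max(N_r,N_t)$, $\tau=n-m$, $c=N_t/\gamma$, and
\begin{align}
K=\Gamma_m(n)\Gamma_m(m),\qquad \Gamma_m(n)=\prod_{i=1}^m\Gamma(n-i+1).
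\end{align}

\section{Variance of the Mutual Information}

\subsection{Exact Formula at All SNRs}

The following theorem is \cite[Theorem 1]{mckay}, written with the abbreviations $c$, $K$ and $q=|\rho|^2$.

\begin{theorem}\label{th:main}
The mutual information (\ref{eq:MI}) has variance
\begin{align}\label{eq:main}
{\rm Var}(\mathcal{I}_{\rm ofdm})=\frac{(\log_2e)^2}{K}\Biggl(\frac{2}{N^2}\sum_{d=1}^{N-1}(N-d)\varphi(\rho_d)
+\frac1N\sum_{r,s=1}^m\det\mathbf{B}_{r,s}-\frac1K\Bigl(\sum_{r=1}^m\det\mathbf{A}_r\Bigr)^2\Biggr)
\end{align}
where
\begin{align}\label{eq:phi}
\varphi(\rho)=\begin{cases}
K^{-1}\bigl(\sum_{r}\det\mathbf{A}_r\bigr)^2, & q=0,\\
e^{2c}\sum_{r,s}\det\mathbf{C}_{r,s}(\rho), & 0<q<1,\\
\sum_{r,s}\det\mathbf{B}_{r,s}, & q=1.
\end{cases}
\end{align}
The three matrices are $m\times m$, with entries
\begin{align}
(\mathbf{A}_r)_{i,j}&=\begin{cases} b!, & j\ne r,\\ b!\,e^c g_1(b+1), & j=r,\end{cases}\\
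(\mathbf{B}_{r,s})_{i,j}&=\begin{cases}
b!, & j\notin\{r,s\},\\
b!\,e^c g_1(b+1), & j\in\{r,s\},\ r\ne s,\\
2c^{b+1}e^c\displaystyle\sum_{t=0}^b\binom bt(-1)^t\,
{\rm G}^{4,0}_{3,4}\Bigl(c\,\Big|\,{}^{t-b,\;t-b,\;t-b}_{0,\;t-b-1,\;t-b-1,\;t-b-1}\Bigr), & j=r=s,
\end{cases}\\
(\mathbf{C}_{r,s}(\rho))_{i,j}&=\begin{cases}
\eta_{i,j}(1), & i\ne r,\ j\ne s,\\
\eta_{i,j}(g_1), & i=r,\ j\ne s,\\
q^{i-j}\eta_{j,i}(g_1), & i\ne r,\ j=s,\\
\dfrac{(1-q)^z}{q^{j-1}}\,e^{\frac{2cq}{1-q}}\displaystyle\sum_{t=0}^\infty
\frac{q^t\,\Gamma(u)\Gamma(v)g_2(u)g_2(v)}{t!\,(\tau+t)!}, & i=r,\ j=s.
\end{cases}
\end{align}
Here $b=n+m-i-j$, $z=\tau+i+j-1$, $u=\tau+i+t$, $v=\tau+j+t$, ${\rm G}$ is the Meijer function, and
\begin{gather}
g_1(p)=\sum_{h=1}^p{\rm E}_h(c),\qquad g_2(p)=\sum_{h=1}^p{\rm E}_h\Bigl(\frac{c}{1-q}\Bigr),\\
\eta_{i,j}(f)=\Gamma(\tau+j)\sum_{t=0}^{j-1}\binom{j-1}{t}\Bigl(\frac{1-q}{q}\Bigr)^t(\tau+j-t)_{i-1}\,f(z-t).
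\end{gather}
\end{theorem}

\emph{Proof:} See Appendix \ref{app:main}. \hfill$\Box$

\subsection{Discussion of the Proof}

Given one subcarrier matrix $\bH$, another is distributed, up to a phase, as $\sqrt q\,\bH$ plus independent noise. Averaging over additive noise does not change the top-degree part of a polynomial. A homogeneous symmetric polynomial of degree $D$ in the eigenvalues is therefore multiplied by $q^D$, up to terms of lower degree. An explicit integral built from $m$ copies of a scalar kernel acts in the same way. The difference of the two operations is symmetric and lowers the degree, so it is zero. This is Lemma \ref{lem:joint} in Appendix \ref{app:joint}, and it is the only step which involves two matrices.

The remainder is a determinant identity and two one-dimensional integrals. It yields $\mathbf{A}_r$, $\mathbf{B}_{r,s}$ and $\mathbf{C}_{r,s}$ by the same calculation, so the flat-fading moments need not be quoted either.

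\section{Conclusions}

We have proved the exact MIMO-OFDM variance formula of \cite{mckay} from the eigenvalue density of one Wishart matrix. The dependence between two subcarriers is determined by two simple properties: they can be exchanged, and averaging one given the other scales leading terms by a power of $|\rho|^2$. Lemma \ref{lem:joint} applies to all square-integrable symmetric functions of the eigenvalues, so it can also be used for other performance measures.

\appendices

\section{Proof of Theorem \ref{th:main}}\label{app:main}

For an $m\times n$ matrix $\bX$, let $\blam(\bX)$ be the vector of eigenvalues of $\bX\bX^\dagger$. We only apply symmetric functions to this vector, so its order is immaterial. Let $\bH$ and $\bZ$ be independent $m\times n$ matrices with independent $\mathcal{CN}(0,1)$ entries, and put
\begin{align}
\bH'=\sqrt q\,\bH+\sqrt{1-q}\,\bZ,\qquad w(x)=x^\tau e^{-x},\qquad
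\Delta(\bx)=\det\bigl(x_a^{i-1}\bigr)_{i,a=1}^m .
\end{align}
The classical Wishart eigenvalue density \cite{james,telatar} states that, for symmetric $F$ with $F(\blam(\bH))$ integrable,
\begin{align}\label{eq:wishart}
E[F(\blam(\bH))]=\frac{1}{m!\,K}\int F(\bx)\Delta(\bx)^2\prod_{a=1}^m w(x_a)\dd\bx .
\end{align}

\subsection{Reduction to Two Subcarriers}

Define
\begin{align}
\alpha(x)=\ln(1+x/c),\qquad \Lambda(\bx)=\sum_{a=1}^m\alpha(x_a),\qquad
Y=\Lambda(\blam(\bH)),\qquad Y'=\Lambda(\blam(\bH')).
\end{align}
Transposing $\bH_k$, or multiplying it by a constant of modulus one, does not change $\mathcal{I}_k$. Hence $(\mathcal{I}_k,\mathcal{I}_\ell)$ has the law of $(\log_2e)(Y,Y')$ with $q=|\rho_{k-\ell}|^2$. There are $2(N-d)$ ordered pairs with $|k-\ell|=d\geq1$, and $|\rho_{-d}|=|\rho_d|$. Thus
\begin{align}\label{eq:reduce}
\frac{{\rm Var}(\mathcal{I}_{\rm ofdm})}{(\log_2e)^2}
=\frac{2}{N^2}\sum_{d=1}^{N-1}(N-d)\,E[YY']\Big|_{q=|\rho_d|^2}+\frac{E[Y^2]}{N}-(E[Y])^2 .
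\end{align}
Moreover, $E[YY']$ equals $(E[Y])^2$ for $q=0$ and $E[Y^2]$ for $q=1$. It therefore suffices to prove
\begin{align}
K\,E[Y]=\sum_r\det\mathbf{A}_r,\qquad K\,E[Y^2]&=\sum_{r,s}\det\mathbf{B}_{r,s},\label{eq:goal1}\\
K\,E[YY']&=e^{2c}\sum_{r,s}\det\mathbf{C}_{r,s}(\rho)\qquad(0<q<1).\label{eq:goal2}
\end{align}

We use two determinant identities. Each term of a determinant contains every row and every column once, so
\begin{align}\label{eq:insert}
\Lambda(\bx)\det\bigl(f_i(x_a)\bigr)=\sum_{r=1}^m\det\bigl(\alpha(x_a)^{\delta_{ir}}f_i(x_a)\bigr).
\end{align}
Also, for a finite measure $\nu$ on any space $\Omega$ and $f_i,h_j\in L^2(\nu)$, Andr\'eief's identity \cite{andreief} reads
\begin{align}\label{eq:andreief}
\int_{\Omega^m}\det\bigl(f_i(\xi_a)\bigr)\det\bigl(h_j(\xi_a)\bigr)\prod_{a=1}^m{\rm d}\nu(\xi_a)
=m!\,\det\Bigl(\int_\Omega f_ih_j\dd\nu\Bigr).
\end{align}
Indeed, after the first determinant is expanded, each of its $m!$ terms contributes the determinant on the right.

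\subsection{One Subcarrier}

In (\ref{eq:wishart}), write $\Delta^2=\det(x_a^{m-i})\det(x_a^{m-j})$. Apply (\ref{eq:insert}) once or twice to the second factor, and then (\ref{eq:andreief}) with ${\rm d}\nu=w(x)\dd x$. Since $\tau+(m-i)+(m-j)=b$, we get
\begin{align}
K\,E[Y]=\sum_r\det\Bigl(\int\alpha(x)^{\delta_{jr}}x^be^{-x}\dd x\Bigr),\qquad
K\,E[Y^2]=\sum_{r,s}\det\Bigl(\int\alpha(x)^{\delta_{jr}+\delta_{js}}x^be^{-x}\dd x\Bigr).
\end{align}
By (\ref{eq:log}) and (\ref{eq:log2}) in Appendix \ref{app:int}, these matrices are $\mathbf{A}_r$ and $\mathbf{B}_{r,s}$. This proves (\ref{eq:goal1}).

\subsection{Two Subcarriers}

Let $0<q<1$. With the kernel $\kappa$ defined in (\ref{eq:kernel}) below, put
\begin{align}
J_{i,j}(f,h)=q^{1-j}\iint x^{i-1}f(x)\,y^{j-1}h(y)\,\kappa(x,y)\dd x\dd y .
\end{align}
Take $F=G=\Lambda$ in Lemma \ref{lem:joint}. Apply (\ref{eq:insert}) in $\bx$ and in $\by$, and then (\ref{eq:andreief}) with $\xi=(x,y)$ and ${\rm d}\nu=\kappa\dd x\dd y$. Distributing the factor $q^{-m(m-1)/2}=\prod_jq^{1-j}$ over the columns gives
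\begin{align}\label{eq:cross}
K\,E[YY']=\sum_{r,s}\det\Bigl(J_{i,j}\bigl(\alpha^{\delta_{ir}},\alpha^{\delta_{js}}\bigr)\Bigr).
\end{align}
It remains to evaluate the entries. Integrating over $y$ by (\ref{eq:moments}),
\begin{align}
J_{i,j}(f,1)=\sum_{t=0}^{j-1}\binom{j-1}{t}\Bigl(\frac{1-q}{q}\Bigr)^t
\frac{\Gamma(\tau+j)}{\Gamma(\tau+j-t)}\int f(x)\,x^{z-t-1}e^{-x}\dd x .
\end{align}
Now use (\ref{eq:log}), the relation $\Gamma(z-t)/\Gamma(\tau+j-t)=(\tau+j-t)_{i-1}$, and the symmetry of $\kappa$. These give
\begin{align}
J_{i,j}(1,1)=\eta_{i,j}(1),\qquad J_{i,j}(\alpha,1)=e^c\eta_{i,j}(g_1),\qquad
J_{i,j}(1,\alpha)=q^{i-j}J_{j,i}(\alpha,1)=e^cq^{i-j}\eta_{j,i}(g_1).
\end{align}
For the last entry, integrate the nonnegative series (\ref{eq:kernel}) term by term, using (\ref{eq:log}) with $\beta=1/(1-q)$ in each variable. Since $u+v-(\tau+2t+1)=z$,
\begin{align}
J_{i,j}(\alpha,\alpha)=\frac{(1-q)^z}{q^{j-1}}\,e^{\frac{2c}{1-q}}
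\sum_{t=0}^\infty\frac{q^t\,\Gamma(u)\Gamma(v)g_2(u)g_2(v)}{t!\,(\tau+t)!}.
\end{align}
The series converges, because $\alpha(x)\le x/c$ and all moments of $\kappa$ are finite by (\ref{eq:moments}). As $2c/(1-q)=2c+2cq/(1-q)$, the matrix in (\ref{eq:cross}) is $\mathbf{C}_{r,s}(\rho)$ with row $r$ and column $s$ each multiplied by $e^c$. This proves (\ref{eq:goal2}), and hence the theorem. \hfill$\Box$

\section{Joint Law of the Eigenvalues of Two Subcarrier Matrices}\label{app:joint}

Fix $0<q<1$, and define the symmetric nonnegative kernel
\begin{align}\label{eq:kernel}
\kappa(x,y)=e^{-\frac{x+y}{1-q}}\sum_{t=0}^\infty\frac{q^t(xy)^{\tau+t}}{t!\,(\tau+t)!\,(1-q)^{\tau+2t+1}} .
\end{align}
For every integer $l\ge0$,
\begin{align}\label{eq:moments}
\int\kappa(x,y)\,y^l\dd y=w(x)\sum_{t=0}^l\binom lt\frac{(\tau+l)!}{(\tau+l-t)!}(1-q)^t(qx)^{l-t}.
\end{align}
To see this, put $\theta=qx/(1-q)$. Termwise integration gives $x^\tau e^{-x/(1-q)}(1-q)^l$ times
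\begin{align*}
\sum_{t=0}^\infty\frac{(\tau+t+l)!}{t!\,(\tau+t)!}\,\theta^t
=\theta^{-\tau}\frac{{\rm d}^l}{{\rm d}\theta^l}\bigl(\theta^{\tau+l}e^\theta\bigr)
=e^\theta\sum_{t=0}^l\binom lt\frac{(\tau+l)!}{(\tau+l-t)!}\,\theta^{l-t},
\end{align*}
which is (\ref{eq:moments}). In particular, both marginals of $\kappa$ equal $w$, and the polynomial in (\ref{eq:moments}) has leading term $q^lx^l$.

Let $\mathcal{L}$ be the space of real symmetric functions on $(0,\infty)^m$ which are square-integrable for the density in (\ref{eq:wishart}). Its inner product is $\langle F,G\rangle=E[F(\blam(\bH))G(\blam(\bH))]$. Write $M=m(m-1)/2$ for the degree of $\Delta$.

\begin{lemma}\label{lem:joint}
For all $F,G\in\mathcal{L}$,
\begin{align}\label{eq:joint}
E\bigl[F(\blam(\bH))\,G(\blam(\bH'))\bigr]
=\frac{q^{-M}}{m!\,K}\iint\Delta(\bx)F(\bx)\,\Delta(\by)G(\by)\prod_{a=1}^m\kappa(x_a,y_a)\dd\bx\dd\by .
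\end{align}
\end{lemma}

\emph{Proof:} Denote the left side by $\Phi_1(F,G)$ and the right side by $\Phi_2(F,G)$. Both forms are symmetric in $F$ and $G$, since $(\bH,\bH')$ has the same law as $(\bH',\bH)$ and $\kappa$ is symmetric. Both are bounded on $\mathcal{L}$, by the Cauchy--Schwarz inequality, the marginals of $\kappa$, and (\ref{eq:wishart}). Symmetric polynomials are dense\footnote{If $F\in\mathcal{L}$ is orthogonal to the symmetric polynomials, then by symmetrization all moments of $F\Delta^2\prod_aw(x_a)$ vanish. By Cauchy--Schwarz, this function remains integrable after multiplication by $\exp(\sum_ax_a/4)$. Its Fourier transform is thus analytic near $\mathbb{R}^m$, with all derivatives zero at the origin, and so $F=0$.} in $\mathcal{L}$, so it is enough to treat polynomial $G$.

Let $G$ be a homogeneous symmetric polynomial of degree $D$. We claim that there are symmetric polynomials $R_1,R_2$ of degree less than $D$ (that is, zero when $D=0$) such that
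\begin{align}\label{eq:leading}
\Phi_i(F,G)=\langle F,\;q^DG+R_i\rangle\qquad\text{for all }F\in\mathcal{L},\quad i=1,2 .
\end{align}

\emph{The form $\Phi_1$.} The elementary symmetric functions of $\blam(\bX)$ are sums of principal minors of $\bX\bX^\dagger$. Hence $G(\blam(\bX))$ is a homogeneous polynomial of degree $2D$ in the real and imaginary parts of the entries of $\bX$. It follows that
\begin{align*}
Q(\bX)=E\bigl[G\bigl(\blam(\sqrt q\,\bX+\sqrt{1-q}\,\bZ)\bigr)\bigr]-q^DG(\blam(\bX))
\end{align*}
is a polynomial of degree less than $2D$. By the unitary invariance of the law of $\bZ$, we have $Q(\mathbf{U}\bX\mathbf{V})=Q(\bX)$ for unitary $\mathbf{U},\mathbf{V}$. On the real matrices $[\,{\rm diag}(\xi_1,\ldots,\xi_m)\;\;\mathbf{0}\,]$, the polynomial $Q$ is therefore symmetric and even in each $\xi_a$. So it equals $R_1(\xi_1^2,\ldots,\xi_m^2)$ there, with $R_1$ symmetric of degree less than $D$. The singular value decomposition gives $Q(\bX)=R_1(\blam(\bX))$ for all $\bX$. Conditioning on $\bH$ now proves (\ref{eq:leading}) for $i=1$.

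\emph{The form $\Phi_2$.} The polynomial $\Delta G$ is homogeneous of degree $D+M$. Applying (\ref{eq:moments}) to each of its monomials,
\begin{align*}
\int\Delta(\by)G(\by)\prod_a\kappa(x_a,y_a)\dd\by=\bigl(q^{D+M}\Delta(\bx)G(\bx)+S(\bx)\bigr)\prod_aw(x_a)
\end{align*}
where $S$ is a polynomial of degree less than $D+M$. The left side is antisymmetric in $\bx$, and hence so is $S$. Thus $S=q^M\Delta R_2$, with $R_2$ symmetric of degree less than $D$. By (\ref{eq:wishart}), this proves (\ref{eq:leading}) for $i=2$.

\emph{Induction on $D$.} Let $\Psi=\Phi_1-\Phi_2$, and suppose that $\Psi(\cdot,P)=0$ for every symmetric polynomial $P$ of degree less than $D$. This is trivially true for $D=0$. By (\ref{eq:leading}), $\Psi(F,G)=\langle F,R\rangle$, where $R=R_1-R_2$ has degree less than $D$. Taking $F=R$ and using symmetry,
\begin{align*}
\langle R,R\rangle=\Psi(R,G)=\Psi(G,R)=0 .
\end{align*}
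So $R=0$ and $\Psi(\cdot,G)=0$. By linearity, the hypothesis now holds with $D+1$ in place of $D$. \hfill$\Box$

Symmetrizing (\ref{eq:joint}) in $\by$ replaces the product of kernels by $\det(\kappa(x_a,y_{a'}))/m!$. The lemma therefore also proves the two-matrix density of \cite{smith,wang1}, which is the starting point of \cite{mckay}.

\section{Two Scalar Integrals}\label{app:int}

The following evaluations are standard, and we include their derivations for completeness. For $\beta>0$ and an integer $p\ge1$,
\begin{align}\label{eq:log}
\int\alpha(x)\,x^{p-1}e^{-\beta x}\dd x=\Gamma(p)\,\beta^{-p}e^{\beta c}\sum_{h=1}^p{\rm E}_h(\beta c).
\end{align}
By scaling, we may take $\beta=1$. Integration by parts turns the left side into
\begin{align*}
\Gamma(p)\sum_{h=1}^p\int\frac{x^{h-1}e^{-x}}{\Gamma(h)\,(c+x)}\dd x .
\end{align*}
On writing $1/(c+x)=\int e^{-(c+x)y}\dd y$, the $h$th integral becomes $\int e^{-cy}(1+y)^{-h}\dd y=e^c{\rm E}_h(c)$, as required.

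For an integer $b\ge0$, the substitution $x=c(y-1)$ gives
\begin{align}\label{eq:log2}
\int\alpha(x)^2x^be^{-x}\dd x=c^{b+1}e^c\sum_{t=0}^b\binom bt(-1)^t\int_1^\infty y^{b-t}(\ln y)^2e^{-cy}\dd y .
\end{align}
This is the entry of $\mathbf{B}_{r,s}$ for $j=r=s$. Indeed, put $l=b-t$ and insert $e^{-cy}=\frac{1}{2\pi\jmath}\int\Gamma(\zeta)(cy)^{-\zeta}\dd\zeta$, taken along the line ${\rm Re}\,\zeta=l+2$. The double integral converges absolutely, and
\begin{align*}
\int_1^\infty y^l(\ln y)^2e^{-cy}\dd y
=\frac{1}{2\pi\jmath}\int_{{\rm Re}\,\zeta=l+2}\frac{2\,\Gamma(\zeta)\,c^{-\zeta}}{(\zeta-l-1)^3}\dd\zeta
=2\,{\rm G}^{4,0}_{3,4}\Bigl(c\,\Big|\,{}^{-l,\;-l,\;-l}_{0,\;-l-1,\;-l-1,\;-l-1}\Bigr).
\end{align*}
The last equality is the definition of the Meijer function \cite[eq.\ (9.301)]{gradshteyn}, since $1/(\zeta-l-1)=\Gamma(\zeta-l-1)/\Gamma(\zeta-l)$.

\end{document}
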